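\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{palatino}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\ave}[2]{\langle #1\rangle_{#2}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Square functions without random grids]{Square functions with general measures: the local $Tb$ theorem without random grids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the local $Tb$ theorem of Martikainen, Mourgoglou and Orponen for square functions with non-doubling measures. It uses no random dyadic grids, no good and bad cubes, and no martingale differences adapted to the test functions.

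First, we show that the operators $\theta_t$ differ by an $L^2$ bounded error from a paraproduct built on the averages of $f$ over the fivefold dilates of the standard dyadic cubes. Second, we bound this paraproduct by the one-step stopping argument known for Lebesgue measure. The same proof gives the theorem of Lacey and Martikainen with $L^2$ testing conditions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this note is the $L^2(\mu)$ boundedness of the vertical square function
\begin{displaymath}
Vf(x) = \Big( \int_0^\infty |\theta_t f(x)|^2\,\frac{dt}{t}\Big)^{1/2}, \qquad \theta_t f(x) = \int_{\R^n} s_t(x,y)f(y)\,d\mu(y).
\end{displaymath}
The Borel measure $\mu$ need not be doubling. We ask only that, for some $m>0$,
\begin{equation}\label{growth}
\mu(B(x,r)) \lesssim r^m, \qquad x\in\R^n,\ r>0.
\end{equation}
The kernel is complex valued and measurable, and there is $\alpha>0$ such that
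\begin{align}
|s_t(x,y)| &\lesssim \frac{t^\alpha}{(t+|x-y|)^{m+\alpha}}, \label{size}\\
|s_t(x,y)-s_t(x,z)| &\lesssim \frac{|y-z|^\alpha}{(t+|x-y|)^{m+\alpha}} \qquad\text{if } |y-z|<t/2. \label{holder}
\end{align}
Continuity in $x$ is not assumed.

Local $Tb$ theorems go back to Christ \cite{Ch} and, for singular integrals with non-doubling measures, to Nazarov, Treil and Volberg \cite{NTV}. For $V$, a global $Tb$ theorem was proved by Martikainen and Mourgoglou \cite{MM}. The local one, which we reprove here, is the first theorem of Martikainen, Mourgoglou and Orponen \cite{MMO}. For a cube $Q$ of side length $\ell(Q)$, write $\ave{f}{Q}=\mu(Q)^{-1}\int_Q f\,d\mu$ and $\widehat Q=Q\times(0,\ell(Q))$.

\begin{thm}\label{main}
Suppose that each cube $Q\subset\R^n$ of positive measure carries a function $b_Q$ such that, with constants independent of $Q$,
\begin{enumerate}
\item $b_Q$ vanishes outside $Q$;
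\item $|\ave{b_Q}{Q}|\gtrsim 1$;
\item $\|b_Q\|_{L^\infty(\mu)}\lesssim 1$;
\item $\iint_{\widehat R}|\theta_t b_Q|^2\,d\mu\,dt/t\lesssim\mu(3R)$ for all cubes $R\subset\R^n$.
\end{enumerate}
Then $\|Vf\|_{L^2(\mu)}\lesssim\|f\|_{L^2(\mu)}$ for all $f\in L^2(\mu)$.
\end{thm}

As observed in \cite{MMO}, this also covers the conical square function. Its $L^2(\mu)$ norm is that of the vertical one with the kernel $(t^{-m}\mu(B(x,t)))^{1/2}s_t(x,y)$.

The proof in \cite{MMO} averages over random dyadic grids in order to keep only good cubes. It then expands $f$ in martingale differences adapted to the functions $b_Q$ along infinitely many generations of stopping cubes, and takes the quadratic estimate for these differences from \cite{NTV}. The resulting sum over pairs of cubes has four parts, three of which are handled as in \cite{MM}. Later papers weaken the hypotheses and retain this machinery: see Lacey and Martikainen \cite{LM} for $L^2$ testing conditions and Martikainen and Mourgoglou \cite{MM2} for an $L^q$ theorem. Martikainen, Mourgoglou and Vuorinen \cite{MMV} reach much rougher test functions, for kernels continuous in $x$, by combining random grids, a big pieces $Tb$ theorem and a good lambda inequality.

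Our proof replaces the random grids, the adapted expansion and the case study by one estimate, in which the test functions do not appear. Let $\calD$ be the standard dyadic grid. The Whitney regions $W_I=I\times[\ell(I)/2,\ell(I))$, $I\in\calD$, partition $\R^{n+1}_+$.

\begin{thm}\label{approx}
If \eqref{growth}, \eqref{size} and \eqref{holder} hold, then every $f\in L^2(\mu)$ satisfies
\begin{displaymath}
\sum_{I\in\calD}\iint_{W_I}\big|\theta_t f(x)-\ave{f}{5I}\,\theta_t1(x)\big|^2\,d\mu(x)\frac{dt}{t}\lesssim\|f\|_{L^2(\mu)}^2.
\end{displaymath}
\end{thm}

Random grids serve to discard points lying close to the boundary of a much larger dyadic cube. We avoid the problem by cutting the kernel into smooth pieces, each supported in a single cube $5J$ with $J \in \calD$ and $J\supset I$. Each piece is expanded in the ordinary martingale differences inside its own cube, so larger cubes never enter. The price is that we must compare averages of $f$ over cubes from different grids. We do so by comparing both with the same smooth average (Lemma \ref{parent}), and this requires no doubling.

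Several ingredients are borrowed. Subtracting a paraproduct is the method of Coifman and Meyer \cite{CM}. The stopping argument of Subsection \ref{ss:carleson} is the one used for Lebesgue measure, which grew out of the work of Semmes \cite{Se} and the solution of the Kato problem \cite{AHLMT}; see \cite{Ho} and \cite[Section 2]{GH}. The Whitney covering in Subsection \ref{ss:tent} is essentially that of \cite{MM, MMO}. Wilson \cite[Lemma 2.1]{Wi1} split the triples of dyadic cubes into finitely many nested families; see also \cite{LN}, and \cite{QT} for general odd dilations in a two-weight problem. Controlling all compactly supported H\"older kernels at once, and reducing other kernels to them, is the idea of Wilson's intrinsic square function \cite{Wi2}. Tolsa \cite{To} developed a different non-probabilistic Littlewood--Paley theory for non-doubling measures, based on a more elaborate approximation of the identity. What appears to be new here is Theorem \ref{approx} for non-doubling measures, with its proof through Lemmas \ref{test} and \ref{parent}.

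\subsection*{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$ and
\begin{displaymath}
[h]_\alpha=\sup_{y\ne z}\frac{|h(y)-h(z)|}{|y-z|^\alpha}.
\end{displaymath}
We assume $\alpha\le1$, since \eqref{size} and \eqref{holder} remain true when $\alpha$ is decreased. The $k$th dyadic ancestor of $I\in\calD$ is $I^{(k)}$. Dilations of cubes are concentric, and averages over cubes of measure zero are set to zero. Cubes are half-open. (To use closed cubes in Theorem \ref{main}, place the origin so that all faces of dyadic cubes are $\mu$-null.)

\section{Approximation by a paraproduct}

This section contains the proof of Theorem \ref{approx}. The function $f\in L^2(\mu)$ is fixed throughout.

\subsection{Dilated cubes and martingale differences}\label{ss:grids}
By a dyadic grid we mean a sequence, indexed by $\Z$, of partitions of $\R^n$ into congruent cubes, each partition being obtained from the previous one by bisection. The cubes $5I$, $I\in\calD$, split into $5^n$ dyadic grids. Indeed, they are exactly the cubes
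\begin{displaymath}
2^{-k}\big(a+[0,5)^n\big),\qquad k\in\Z,\ a\in\Z^n.
\end{displaymath}
Give such a cube the colour $2^{-k}a\in(\Z/5\Z)^n$, which makes sense because $2$ is invertible modulo $5$. The cubes of a given size and colour partition $\R^n$, and the children $2^{-k-1}(2a+5e+[0,5)^n)$, $e\in\{0,1\}^n$, have the colour of their parent.

For a cube $Q$ and $j\ge0$, put
\begin{displaymath}
E_j^Qf=\sum_R\ave{f}{R}1_R,\qquad D_j^Q=E_{j+1}^Q-E_j^Q,
\end{displaymath}
where $R$ runs over the $2^{jn}$ cubes obtained by bisecting $Q$ $j$ times. If $j$ is fixed and $Q$ runs over one grid, the $D_j^Q$ are mutually orthogonal projections on $L^2(\mu)$. Therefore $\sum_{I\in\calD}\|D_j^{5I}f\|_2^2\le5^n\|f\|_2^2$ for each $j$. Define
\begin{displaymath}
\omega_I=\mu(I)^{-1/2}\sum_{j\ge0}2^{-j\alpha/2}\|D_j^{5I}f\|_2
\end{displaymath}
if $\mu(I)>0$, and $\omega_I=0$ otherwise. By Minkowski's inequality,
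\begin{equation}\label{omega}
\sum_{I\in\calD}\omega_I^2\,\mu(I)\lesssim\|f\|_2^2.
\end{equation}

\subsection{Testing $f$ against H\"older functions}

\begin{lem}\label{test}
Let $I\in\calD$ and $\mu(I)>0$. If $h$ vanishes outside $5I$ and $[h]_\alpha<\infty$, then
\begin{displaymath}
\Big|\int h\,(f-\ave{f}{5I})\,d\mu\Big|\lesssim\big(\ell(I)^\alpha[h]_\alpha\,\|h\|_1\,\mu(I)\big)^{1/2}\omega_I.
\end{displaymath}
\end{lem}

\begin{proof}
Write $E_j=E_j^{5I}$ and $D_j=D_j^{5I}$. Since $D_jh=E_{j+1}(h-E_jh)$, we have
\begin{displaymath}
\|D_jh\|_2^2\le\|h-E_jh\|_2^2\le\|h-E_jh\|_\infty\|h-E_jh\|_1\lesssim2^{-j\alpha}\ell(I)^\alpha[h]_\alpha\|h\|_1.
\end{displaymath}
In particular $E_jh\to h$ in $L^2(\mu)$, and so
\begin{displaymath}
\int h\,(f-\ave{f}{5I})\,d\mu=\int(h-E_0h)f\,d\mu=\sum_{j\ge0}\int D_jh\,D_jf\,d\mu.
\end{displaymath}
Apply the Cauchy--Schwarz inequality to each term.
\end{proof}

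We shall use the cut-off functions $\varphi_I(y)=\max\{0,1-\dist(y,3I)/\ell(I)\}$. They satisfy
\begin{displaymath}
1_{3I}\le\varphi_I\le1_{5I},\qquad[\varphi_I]_\alpha\le\ell(I)^{-\alpha}.
\end{displaymath}

\begin{lem}\label{parent}
If $I\in\calD$ and $\mu(I)>0$, then $|\ave{f}{5I}-\ave{f}{5I^{(1)}}|\lesssim\omega_I+\omega_{I^{(1)}}$.
\end{lem}

\begin{proof}
Let $J$ be either $I$ or $I^{(1)}$. Then $J\subset3I$, whence $\|\varphi_I\|_1\ge\mu(J)>0$. The function $h=\varphi_I/\|\varphi_I\|_1$ is non-negative, has integral one, vanishes outside $5I\subset5J$, and satisfies $\ell(J)^\alpha[h]_\alpha\,\mu(J)\lesssim1$. By Lemma \ref{test},
\begin{displaymath}
\Big|\int hf\,d\mu-\ave{f}{5J}\Big|\lesssim\omega_J.
\end{displaymath}
The claim follows, since $h$ is the same for both choices of $J$.
\end{proof}

\subsection{Proof of Theorem \ref{approx}}\label{ss:kernel}
Let $\mu(I)>0$ and $(x,t)\in W_I$. We prove the pointwise bound
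\begin{equation}\label{pointwise}
\big|\theta_tf(x)-\ave{f}{5I}\,\theta_t1(x)\big|\lesssim\sum_{k\ge0}2^{-k\alpha/2}\omega_{I^{(k)}}.
\end{equation}
The theorem follows from this by Minkowski's inequality and \eqref{omega}, because $W_I$ has measure $\mu(I)\log2$ with respect to $d\mu\,dt/t$, and
\begin{displaymath}
\sum_{I\in\calD}\omega_{I^{(k)}}^2\,\mu(I)=\sum_{J\in\calD}\omega_J^2\,\mu(J),\qquad k\ge0.
\end{displaymath}

Put $\psi_0=\varphi_I$ and $\psi_k=\varphi_{I^{(k)}}-\varphi_{I^{(k-1)}}$ for $k\ge1$, so that $\sum_k\psi_k=1$. Write
\begin{displaymath}
s(y)=s_t(x,y),\qquad h_k=s\psi_k,\qquad L_k=\ell(I^{(k)})\sim2^kt.
\end{displaymath}
The function $\psi_k$ vanishes outside $5I^{(k)}$ and, when $k\ge1$, also on $3I^{(k-1)}$. Thus, for every $k\ge0$, we have $t+|x-y|\ge L_k/2$ wherever $\psi_k(y)\ne0$. We claim that
\begin{equation}\label{pieces}
|h_k|\lesssim2^{-k\alpha}L_k^{-m},\qquad\|h_k\|_1\lesssim2^{-k\alpha},\qquad[h_k]_\alpha\lesssim L_k^{-m-\alpha}.
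\end{equation}
The first bound comes from \eqref{size}, and it implies the second because $\mu(5I^{(k)})\lesssim L_k^m$. For the third, we may suppose by symmetry that $\psi_k(y)\ne0$, and we write
\begin{displaymath}
|h_k(y)-h_k(z)|\le|s(y)|\,|\psi_k(y)-\psi_k(z)|+|s(y)-s(z)|\,|\psi_k(z)|.
\end{displaymath}
The first term is $\lesssim L_k^{-m-\alpha}|y-z|^\alpha$, as $[\psi_k]_\alpha\lesssim L_k^{-\alpha}$. In the second term we may suppose that $\psi_k(z)\ne0$. It then has the same bound, by \eqref{holder} if $|y-z|<t/2$, and by \eqref{size} at both points if $|y-z|\ge t/2$. This proves \eqref{pieces}.

By \eqref{pieces}, the series $s=\sum_kh_k$ converges in $L^1(\mu)$ and in $L^2(\mu)$, and $|\theta_t1(x)|\lesssim1$. Hence
\begin{multline*}
\theta_tf(x)-\ave{f}{5I}\,\theta_t1(x)\\
=\sum_{k\ge0}\Big[\int h_k\,(f-\ave{f}{5I^{(k)}})\,d\mu+\big(\ave{f}{5I^{(k)}}-\ave{f}{5I}\big)\int h_k\,d\mu\Big].
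\end{multline*}
The first term in the bracket is $\lesssim2^{-k\alpha/2}\omega_{I^{(k)}}$ by Lemma \ref{test}, \eqref{pieces} and $\mu(I^{(k)})\lesssim L_k^m$. The second is $\lesssim2^{-k\alpha}\sum_{j=0}^k\omega_{I^{(j)}}$ by Lemma \ref{parent} and \eqref{pieces}. Summing over $k$ gives \eqref{pointwise}. \qed

\section{Local $Tb$ theorem}

We now deduce Theorem \ref{main} from Theorem \ref{approx}.

\subsection{The testing condition on tents}\label{ss:tent}
For a cube $Q$, let $T(Q)$ be the union of the regions $W_I$ with $I\in\calD$ and $5I\subset Q$. Suppose that $\mu(Q)>0$, and divide $b_Q$ by its average, as hypothesis (2) allows. All that we need from the hypotheses is that, with $A$ independent of $Q$,
\begin{equation}\label{tent}
\ave{b_Q}{Q}=1,\qquad\|b_Q\|_2^2+\iint_{T(Q)}|\theta_tb_Q|^2\,d\mu\frac{dt}{t}\le A\mu(Q).
\end{equation}

The bound for $\|b_Q\|_2^2$ follows from (1) and (3). For the integral, let $J$ run over the maximal cubes of $\calD$ with $5J\subset Q$. The boxes $\widehat J$ cover $T(Q)$. Since $5J\subset Q$ and $5J^{(1)}\not\subset Q$, every $y\in3J$ satisfies
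\begin{displaymath}
\ell(J)\le\dist(y,\R^n\setminus Q)\le10\sqrt n\,\ell(J).
\end{displaymath}
The cubes $3J$ containing a given point therefore have boundedly many sizes, and there are at most $3^n$ of each size. So $\sum_J1_{3J}\lesssim1_Q$, and by (4) the integral in \eqref{tent} is $\lesssim\sum_J\mu(3J)\lesssim\mu(Q)$.

\subsection{The Carleson estimate for $\theta_t1$}\label{ss:carleson}
For $R=5I$, $I\in\calD$, put
\begin{displaymath}
c_R=\iint_{W_I}|\theta_t1|^2\,d\mu\frac{dt}{t}\lesssim\mu(R).
\end{displaymath}
Theorem \ref{approx} gives
\begin{displaymath}
\|Vf\|_2^2\lesssim\|f\|_2^2+\sum_Rc_R|\ave{f}{R}|^2.
\end{displaymath}
It suffices to bound the last sum over one of the $5^n$ grids of Subsection \ref{ss:grids}, say $\calG$, and indeed over an arbitrary finite subfamily of $\calG$, with a uniform constant. Fix such a subfamily and redefine $c_R=0$ outside it. For the rest of the proof, all cubes belong to $\calG$.

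Let $K$ be the least constant such that
\begin{displaymath}
\sum_{R\subset Q}c_R\le K\mu(Q),\qquad Q\in\calG.
\end{displaymath}
It is finite, since $c_R\lesssim\mu(R)$ and only finitely many $c_R$ are non-zero. The dyadic Carleson embedding theorem states that
\begin{displaymath}
\sum_Rc_R|\ave{f}{R}|^2\le4K\|f\|_2^2.
\end{displaymath}
(To recall the proof, let $Mf=\sup_R|\ave{f}{R}|1_R$. Passing to maximal cubes shows that the sum of the $c_R$ with $|\ave{f}{R}|>\lambda$ is at most $K\mu(\{Mf>\lambda\})$. Integrate against $2\lambda\,d\lambda$ and use Doob's inequality $\|Mf\|_2\le2\|f\|_2$, which holds for any locally finite measure.) Theorem \ref{main} is thus reduced to the following lemma.

\begin{lem}
If \eqref{tent} holds for all $Q\in\calG$ of positive measure, then $K\lesssim A^2$.
\end{lem}

\begin{proof}
Fix such a cube $Q$ and write $b=b_Q$. Theorem \ref{approx}, applied this time to $b$, gives
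\begin{equation}\label{testb}
\sum_{R\subset Q}c_R|\ave{b}{R}|^2\le C\Big(\|b\|_2^2+\iint_{T(Q)}|\theta_tb|^2\,d\mu\frac{dt}{t}\Big)\le CA\mu(Q).
\end{equation}
Let $Q_i$ be the maximal subcubes of $Q$ with $|\ave{b}{Q_i}|<1/2$, and let $F=Q\setminus\bigcup_iQ_i$. Then
\begin{displaymath}
\mu(Q)=\Big|\int_Fb\,d\mu+\sum_i\int_{Q_i}b\,d\mu\Big|\le\big(A\mu(Q)\mu(F)\big)^{1/2}+\frac{\mu(Q)}{2},
\end{displaymath}
so $\mu(F)\ge\mu(Q)/(4A)$. A cube $R\subset Q$ either satisfies $|\ave{b}{R}|\ge1/2$ or lies in some $Q_i$. By \eqref{testb} and the definition of $K$,
\begin{displaymath}
\sum_{R\subset Q}c_R\le4CA\mu(Q)+K\sum_i\mu(Q_i)\le\Big[4CA+\Big(1-\frac1{4A}\Big)K\Big]\mu(Q).
\end{displaymath}
As $Q$ was arbitrary, $K$ is at most the quantity in square brackets. Since $K<\infty$, this means that $K\le16CA^2$.
\end{proof}

The proof of Theorem \ref{main} is complete.

\begin{rem}
We have shown that $\|Vf\|_2\lesssim A\|f\|_2$ as soon as \eqref{tent} holds for the countably many cubes $Q=5I$, $I\in\calD$, of positive measure. Since $T(Q)\subset\widehat Q$, this also contains the main theorem of \cite{LM}, in which (3) and (4) are replaced by
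\begin{displaymath}
\|b_Q\|_2^2+\iint_{\widehat Q}|\theta_tb_Q|^2\,d\mu\frac{dt}{t}\lesssim\mu(Q).
\end{displaymath}
\end{rem}

\begin{rem}
The extension to upper doubling measures noted in \cite{MMO} is covered as well. There $\mu(B(x,r))\le\lambda(x,r)$, where $\lambda$ is non-decreasing in $r$ and $\lambda(x,2r)\lesssim\lambda(x,r)$, and the denominator in \eqref{size} and \eqref{holder} is comparable to $(t+|x-y|)^\alpha\lambda(x,t+|x-y|)$. The growth and kernel conditions were used only in Subsection \ref{ss:kernel}, at a fixed point $x$. It is enough to write $\lambda(x,L_k)$ in place of $L_k^m$ there.
\end{rem}

\end{document}
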